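\documentclass[10pt]{article}
\usepackage[hmargin=1in,height=9.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{eg}{Example}[section]
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bF}{\mathbf F}
\newcommand{\E}{\mathbb E}
\newcommand{\uE}{\underline{\mathscr E}}
\newcommand{\uV}{\underline V}
\newcommand{\rV}{\underline V^{\mathrm{ran}}}
\newcommand{\oV}{\overline V}
\newcommand{\hU}{\widehat U}
\newcommand{\hR}{\widehat R}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
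\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1)}}

\begin{document}

\title{\bf Time Consistency and the Value of the Robust Dynkin Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sets $\cP$ of probabilities over which the robust Dynkin game always has a value. On any measurable space with a right-continuous filtration, the lower and upper values agree for all bounded right-continuous payoffs if and only if the nonlinear expectation $\inf_{P\in\cP}\E_P$ is time consistent. The set $\cP$ need not be dominated, convex, compact or analytic, and the payoffs need be neither ordered nor continuous in $\om$. If time consistency fails, randomized stopping does not restore the value. If it holds, the maximizer has an optimal stopping time whenever her own stopping payoff is left upper semicontinuous in expectation. For sets of laws on path space that are relatively compact in total variation, a value for all Lipschitz payoffs already forces time consistency. For general sets it does not.

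\smallskip\noindent{\bf Keywords:} robust Dynkin game, nonlinear expectation, time consistency, stability under pasting, mutually singular probabilities, domineering claims, randomized stopping.
\end{abstract}

\section{Introduction}

Two players observe a filtration on $[0,T]$ and choose stopping times $\tau,\ga\in\cT$. Player 2 then pays
\[
R(\tau,\ga):=\one_{\{\tau\le\ga\}}L_\tau+\one_{\{\ga<\tau\}}U_\ga
\]
to Player 1. (A running payoff is included by adding its integral to both $L$ and $U$.) Player 1 knows only that the true probability lies in a set $\cP$, and she evaluates payments by $\uE[\cdot]:=\inf_{P\in\cP}\E_P[\cdot]$. Her lower and upper values are
\[
\uV:=\sup_{\tau\in\cT}\,\inf_{\ga\in\cT}\,\inf_{P\in\cP}\E_P[R(\tau,\ga)],\qquad
\oV:=\inf_{P\in\cP}\,\inf_{\ga\in\cT}\,\sup_{\tau\in\cT}\E_P[R(\tau,\ga)].
\]

Bayraktar and Yao \cite[Theorem 4.1]{BY} proved that $\uV=\oV$ on the space of continuous paths. Their payoffs are ordered and uniformly continuous in $(t,\om)$. Their set $\cP$ belongs to a family $\cP(t,\om)$ that is stable under conditioning and weakly stable under pasting. They also assume that the upper value and its discretizations are equicontinuous in $\om$, and that the oscillations of the canonical process are controlled uniformly over the family.

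We work on an arbitrary filtered space under one condition:
\begin{quote}
{\bf (TC)} For each $t\in[0,T)$ and each bounded random variable $\xi$, there is a bounded $\cF_t$-measurable $\eta$ such that $\eta\le \E_P[\xi|\cF_t]$ $P$-a.s.\ for all $P\in\cP$, and $\uE[\eta]=\uE[\xi]$.
\end{quote}
This is the tower property of $\uE$, written so that no conditional nonlinear expectation has to exist. Theorem \ref{thm:main} shows that
\[
\text{(TC)}\quad\Longleftrightarrow\quad \uV=\oV\ \text{ for all bounded, adapted, right-continuous }L,U .
\]
Thus every condition on $\cP$ that guarantees a value for these payoffs implies (TC). This remains true if Player 1 may randomize. Theorem \ref{thm:value} treats unbounded payoffs and gives an optimal stopping time together with an associated submartingale. For dominated sets, (TC) means that the closed convex hull of $\cP$ is stable under pasting. In Section \ref{sec:lip} we ask whether the uniformly continuous payoffs of \cite{BY} suffice to force (TC). They do if $\cP$ is relatively compact in total variation, but not in general.

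In this generality there is no value process to which dynamic programming could be applied, and the error of a time discretization is not uniform over $\cP$. We prove sufficiency in three steps instead. First, (TC) gives a duality for the problem in which Player 2 and Nature minimize together. Second, we solve a sequence of such problems, lowering the cost each time by the running minimum of the excess of the previous solution over $L$. Third, Player 1 switches among the resulting submartingales. Each switch gains a fixed amount, so she switches finitely often and obtains a nonrandomized stopping time. For necessity we design games in which Player 1 can continue only where $\E_P[\xi|\cF_t]$ exceeds a given threshold for all $P$. Her nearly optimal strategies are then assembled into $\eta$.

The comparison with \cite{BY} needs two qualifications. The pasting hypothesis (P3) there is phrased for one given payoff, whereas (TC) concerns all payoffs at once. Their theorem is therefore not formally a corollary of ours, although ours covers both probability classes for which they verify their hypotheses (Example \ref{eg:BY}). Also, we do not define a pointwise value process $V_t(\om)$. Its place is taken by a process that is a submartingale under every $P\in\cP$.

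\medskip\noindent{\bf Relevant Literature.}
For a single probability, the game goes back to Dynkin \cite{Dy}, and Lepeltier and Maingueneau \cite{LM} treated right-continuous payoffs. Irregular payoffs under BSDE evaluations are studied in \cite{GIOQ}. Robust optimal stopping was solved for dominated time-consistent sets in \cite{KZ,Ri}, and for nondominated sets, under uniform continuity, in \cite{NZ,BY14}. Matoussi, Piozin and Possama\"i \cite{MPP} linked robust Dynkin games to second-order reflected BSDEs. Rodrigues \cite{Ro} dispenses with regularity in $\om$ when the stopper and Nature cooperate, using the analytic families of Nutz and van Handel \cite{NvH}.

Condition (TC) is a nondominated form of Delbaen's decomposition of acceptance sets \cite{De}. Its relation to pasting is studied in \cite{De} and, without domination, in \cite{Co,NS}. For robust Markov decision processes, the uncertainty sets that obey dynamic programming for all rewards are known \cite[Theorem 3.4]{GC}. For optimal stopping, on the other hand, Belomestny, H\"ubner, Kr\"atschmer and Nolte \cite{BHKN} proved minimax theorems without time consistency. Our converse shows that the second player changes the situation. We know of no earlier characterization of the sets $\cP$ for which the robust Dynkin game has a value.

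Our iteration adapts an idea of Chen and Goldberg \cite{CG}, who expanded the value of a discrete-time stopping problem under one probability by repeatedly subtracting conditional expectations of pathwise extrema. The processes it produces are analogues of Jamshidian's domineering claims \cite{Ja}; see \cite{BLO} for a version under BSDE evaluations.

Section \ref{sec:tc} states the assumptions, and Section \ref{sec:sub} presents the three steps of the construction. The main results are in Section \ref{sec:main}. Section \ref{sec:eg} gives examples, and Section \ref{sec:lip} concerns Lipschitz payoffs. The proofs are collected in Section \ref{sec:proofs}, except for a measurability lemma proved in the Appendix.

\subsection{Notation and Preliminaries}\label{sec:prelim}

Fix $T\in(0,\infty)$ and a measurable space $(\Omega,\cF)$ with a right-continuous filtration $\bF=\{\cF_t\}_{t\in[0,T]}$ such that $\cF_T=\cF$. Let $\cT$ be the set of $[0,T]$-valued stopping times, and let $\cP$ be any nonempty set of probabilities on $\cF$. Put $D:=\{k2^{-m}T: m\in\mathbb N,\ 0\le k\le 2^m\}$ and $\inf\emptyset:=\infty$.

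A set in $\cF$ is \emph{polar} if it is null under every $P\in\cP$, and ``q.s.'' means outside a polar set. Let $\overline\cF_t$ consist of the sets in $\cF$ that agree q.s.\ with a set in $\cF_t$. Taking upper limits of sets shows that the filtration $\overline\bF$ is right-continuous. If $\tau\le T$ is an $\overline\bF$-stopping time and $A_q\in\cF_q$ agrees q.s.\ with $\{\tau\le q\}$, then $T\wedge\inf\{q\in D:\om\in A_q\}$ belongs to $\cT$ and equals $\tau$ q.s. Replacing $\bF$ by $\overline\bF$ therefore changes neither value. A \emph{$\cP$-submartingale} is a real-valued process with right-continuous paths that is a $(P,\overline\bF)$-submartingale for every $P\in\cP$.

A \emph{randomized stopping time} is a map $\tau:[0,1]\times\Omega\to[0,T]$ with $\{\tau\le t\}\in\mathscr B([0,1])\otimes\cF_t$ for all $t$. With the supremum taken over such maps, set
\[
\rV:=\sup_\tau\,\inf_{\ga\in\cT}\uE\Big[\int_0^1R(\tau(z),\ga)\,dz\Big],\qquad\text{so that}\quad \uV\le\rV\le\oV .
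\]

The \emph{canonical setting} is the case $\Omega=\{\om\in C([0,T];\mathbb R^d):\om(0)=0\}$, with uniform norm $\|\cdot\|$, canonical process $B$, natural filtration $\bF^0$, $\cF=\cF^0_T$ and $\cF_t=\cF^0_{t+}$ for $t<T$. There, Lipschitz and uniform continuity of a process refer to the pseudometric $|t-t'|+\|\om(\cdot\wedge t)-\om'(\cdot\wedge t')\|$.

\section{Time Consistency}\label{sec:tc}

\noindent{\bf Standing assumption on the payoffs.}

\noindent{\bf (A)} $L$ and $U$ are adapted processes with right-continuous paths, and $\Psi:=\sup_{t\le T}(|L_t|\vee|U_t|)$ is finite and integrable under each $P\in\cP$.

\smallskip
We do not assume that $L\le U$ or that $\sup_P\E_P[\Psi]<\infty$.

\begin{defn}
Let $\xi$ be integrable under each $P\in\cP$. A \emph{$t$-minorant} of $\xi$ is an $\cF_t$-measurable random variable $\eta$ that is $P$-integrable and satisfies $\eta\le\E_P[\xi|\cF_t]$ $P$-a.s., for each $P\in\cP$. We call $\xi$ \emph{decomposable} if for every $t\in[0,T)$ it has a $t$-minorant $\eta$ with $\uE[\eta]\ge\uE[\xi]$. Equality then holds.
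\end{defn}

If $a\le\xi\le b$, we may replace $\eta$ by $(\eta\vee a)\wedge b$. So (TC) says that all bounded random variables are decomposable. For unbounded payoffs we use the following version.

\smallskip\noindent{\bf (TC$_\Psi$)} Every random variable $\xi\le\Psi$ that is bounded from below is decomposable.

\begin{rem}\label{rem:tc}
(1) For bounded $\xi$, a bounded $\cF_t$-measurable $\eta$ is a $t$-minorant exactly when $\uE[\one_A(\xi-\eta)]\ge0$ for all $A\in\cF_t$. Hence (TC) depends on $\cP$ only through the restriction of $\uE$ to bounded random variables.

\noindent(2) If $\xi$ has a q.s.\ largest $t$-minorant $\uE_t[\xi]$, the requirement at time $t$ reads $\uE[\uE_t[\xi]]=\uE[\xi]$. Condition (TC) does not ask for a largest minorant.

\noindent(3) If $\sup_P\E_P[(\Psi-m)^+]\to0$ as $m\to\infty$, then (TC) implies (TC$_\Psi$). Indeed, take the minorant $\eta_m$ that (TC) provides for $\xi\wedge m$, and let $\eta$ be $\sup_m\eta_m$ where this is finite and $0$ elsewhere. Then $\eta$ is a $t$-minorant of $\xi$, and $\uE[\eta]\ge\sup_m\uE[\xi\wedge m]=\uE[\xi]$.
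\end{rem}

\section{Approximating Submartingales}\label{sec:sub}

Let (A) hold in this section. We begin with the problem in which Player 2 and Nature act alone.

\begin{prop}\label{prop:one}
Assume \textnormal{(TC$_\Psi$)}. Let $X$ be an $\overline\bF$-adapted process with right-continuous paths such that $|X|\le\Psi$ and $w:=\inf_{\ga\in\cT}\uE[X_\ga]>-\infty$. Then there is a $\cP$-submartingale $Y\le X$ with $\uE[Y_0]=w$.
\end{prop}

Set $\hU_t:=U_t\vee L_t$ for $t<T$ and $\hU_T:=L_T$. Player 1 would like a $\cP$-submartingale that starts from $\oV$ and stays below $\hU$ until it comes close to $L$. Iterating Proposition \ref{prop:one} gives a sequence that has this property asymptotically.

\begin{prop}\label{prop:iter}
Assume \textnormal{(TC$_\Psi$)} and $\oV>-\infty$. There are $\cP$-submartingales $Y^n\le\Psi$, $n\ge1$, with $\uE[Y^n_0]\ge\oV$, such that for every $\e>0$ and $(t,\om)\in[0,T]\times\Omega$,
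\begin{equation}\label{eq:finite}
\Big\{n:\ \inf_{s\le t}(Y^n_s-L_s)(\om)\ge\e\ \text{ and }\ Y^n_t(\om)>\hU_t(\om)\Big\}\quad\text{is finite.}
\end{equation}
\end{prop}

The last step turns such a sequence into a stopping time. It needs no assumption on $\cP$.

\begin{prop}\label{prop:switch}
Let $v\in\mathbb R$, and let $Y^n\le\Psi$ be $\cP$-submartingales that satisfy $\uE[Y^n_0]\ge v$ and \eqref{eq:finite}. Then there are $\overline\bF$-stopping times $\sigma^\e\le T$, $\e>0$, such that
\[
\sigma^{3\e}\le\sigma^\e\qquad\text{and}\qquad\inf_{\ga\in\cT}\uE[R(\sigma^\e,\ga)]\ge v-2\e .
\]
\end{prop}

\section{Main Result}\label{sec:main}

\begin{thm}\label{thm:main}
For any nonempty set $\cP$ of probabilities on $(\Omega,\cF)$, the following are equivalent.
\begin{itemize}
\item[\textnormal{(a)}] $\cP$ satisfies \textnormal{(TC)}.
\item[\textnormal{(b)}] $\uV=\oV$ for all bounded adapted processes $L,U$ with right-continuous paths.
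\item[\textnormal{(c)}] $\rV=\oV$ for all bounded adapted right-continuous step processes $L\le U$ with at most three jump dates, where the dates and $U$ are deterministic.
\end{itemize}
\end{thm}

The implication (a)$\Rightarrow$(b) is the bounded case of the next theorem. Call $L$ \emph{left upper semicontinuous in expectation} if $\limsup_k\E_P[L_{\rho_k}]\le\E_P[L_\rho]$ whenever $P\in\cP$ and $\rho_k\uparrow\rho$ in $\cT$. Under (A), this holds if $L$ has continuous paths.

\begin{thm}\label{thm:value}
Let \textnormal{(A)} and \textnormal{(TC$_\Psi$)} hold.

\noindent\textnormal{(1)} The game has a value $V:=\uV=\oV\in[-\infty,\infty)$.

\noindent\textnormal{(2)} If $V$ is finite and $L$ is left upper semicontinuous in expectation, there is $\tau_*\in\cT$ with
\[
V=\inf_{\ga\in\cT}\,\inf_{P\in\cP}\E_P[R(\tau_*,\ga)].
\]
Moreover, some $\cP$-submartingale $\Upsilon$ satisfies $\uE[\Upsilon_0]=V$, $\Upsilon_t\le U_t$ for $t<\tau_*$, and $\Upsilon_{\tau_*}\le L_{\tau_*}$.
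\end{thm}

\begin{rem}\label{rem:raw}
The players in \cite{BY} use $\bF^0$-stopping times. For continuous $\bF^0$-adapted payoffs $L\le U$ this gives the same $\uV$ and $\oV$. To see this, let $\rho\in\cT$. As $t\wedge\rho$ is $\cF^0_t$-measurable,
\[
\rho^\e:=T\wedge\inf\{t:|L_t-L_{t\wedge\rho}|+|U_t-U_{t\wedge\rho}|\ge\e\}
\]
is an $\bF^0$-stopping time. For all $\tau,\ga\in\cT$ we have $R(\tau^\e,\ga)\ge R(\tau,\ga)-\e$ and $R(\tau,\ga^\e)\le R(\tau,\ga)+\e$ on every path. So neither player loses by the restriction.
\end{rem}

\section{Examples: Stability under Pasting}\label{sec:eg}

Let $\overline\cP$ be the set of probabilities $Q$ such that $\E_Q[\xi]\ge\uE[\xi]$ for all bounded $\xi$. Its members vanish on polar sets. If $\cP$ is dominated, the Hahn--Banach theorem in $L^1$ shows that $\overline\cP$ is the closed convex hull of $\cP$ in total variation. We call $\overline\cP$ \emph{stable under pasting} if it contains
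\begin{equation}\label{eq:paste}
\widehat P(F):=P(F\setminus A)+\E_P\big[\one_A\,Q(F|\cF_t)\big],\qquad F\in\cF,
\end{equation}
whenever $t<T$, $A\in\cF_t$, $P,Q\in\overline\cP$ and $P\ll Q$ on $\cF_t$. The dominated case of the next result is essentially due to Delbaen \cite{De}.

\begin{prop}\label{prop:dom}
If \textnormal{(TC)} holds, then $\overline\cP$ is stable under pasting. The converse holds if $\cP$ is dominated.
\end{prop}

So over a dominated set, all bounded right-continuous Dynkin games have a value exactly when the closed convex hull is stable under pasting.

For nondominated examples, take the canonical setting and give the probabilities on $\Omega$ the weak topology. For $t\in(0,T)$, let $\cP(t,\om)$ be a set of probabilities concentrated on the paths that agree with $\om$ on $[0,t]$. Suppose that it depends only on $\om|_{[0,t]}$. The following conditions are those of \cite{NvH}, at deterministic times and without shifting paths.
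\begin{itemize}
\item[(N1)] The sets $\cP$ and $\{(\om,Q):Q\in\cP(t,\om)\}$ are analytic.
\item[(N2)] For $P\in\cP$, the regular conditional law of $P$ given $\cF^0_t$ lies in $\cP(t,\om)$ for $P$-a.e.\ $\om$.
\item[(N3)] If $P\in\cP$ and $Q_\om$ is an $\cF^0_t$-measurable kernel with $Q_\om\in\cP(t,\om)$ for $P$-a.e.\ $\om$, then $\int Q_\om\,P(d\om)\in\cP$.
\end{itemize}

\begin{prop}\label{prop:analytic}
If \textnormal{(N1)--(N3)} hold for all $t\in(0,T)$, then \textnormal{(TC)} holds, and so does \textnormal{(TC$_\Psi$)} for all payoffs satisfying \textnormal{(A)}.
\end{prop}

\begin{eg}\label{eg:BY}
Conditions (N1)--(N3) hold for both probability classes considered in \cite{BY}, so Theorem \ref{thm:value} applies to them under (A) alone.

\noindent(1) \emph{Controlled path-dependent SDEs} \cite[Section 5]{BY}. Here $\cP$ consists of the laws of
\[
X_s=\int_0^s b(r,X,\mu_r)\,dr+\int_0^s\mu_r\,dB_r
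\]
under Wiener measure. The control $\mu$ is progressively measurable, positive definite and bounded by a fixed constant. The drift $b$ is progressively measurable, Lipschitz in the path and of linear growth.

\noindent(2) \emph{Path-independent classes} $\{\cP_t\}$ satisfying (H1), (H3) and (H4) of \cite[Section 6]{BY}. That is, $\cP=\cP_0$ is weakly compact, and the class is stable under conditioning and under pasting on finitely many bounded sets. Hypothesis (H2) there is not needed.
\end{eg}

\section{Lipschitz Payoffs}\label{sec:lip}

The payoffs in Theorem \ref{thm:main} (c) are discontinuous. Under a compactness condition, the converse holds within the payoff class of \cite{BY}.

\begin{thm}\label{thm:lip}
In the canonical setting, let $\cP$ be relatively compact in total variation. If $\rV=\oV$ for all bounded Lipschitz payoffs $L\le U$, then \textnormal{(TC)} holds.
\end{thm}

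\begin{eg}\label{eg:drift}
Let $d=1$, let $P_\pm$ be the law of Brownian motion with drift $\pm1$, and let $\cP$ be the segment joining $P_+$ and $P_-$. This is a convex set of equivalent measures, compact in total variation, so $\overline\cP=\cP$. Pasting $P_-$ onto $P_+$ at $T/2$ gives a law under which $B_{T/2}$ has mean $T/2$ and $B_T$ has mean $0$. No member of $\cP$ has these means. By Proposition \ref{prop:dom} and Theorem \ref{thm:lip}, some bounded Lipschitz payoffs $L\le U$ satisfy $\uV\le\rV<\oV$.

Both players are needed for this conclusion. As $\tau$ ranges over randomized stopping times, the pairs of expected rewards $L_\tau$ under $P_+$ and $P_-$ form a convex subset of $\mathbb R^2$. By separation, the minimax identity for randomized optimal stopping over $\cP$ holds for every bounded $L$.
\end{eg}

\begin{eg}\label{eg:dirac}
Compactness cannot be dropped from Theorem \ref{thm:lip}. Let $S\subset\Omega$ be countable and dense, and let $\cP:=\{\delta_\om:\om\in S\}\cup\{P_+,P_-\}$. Then $\overline\cP$ consists of the countable mixtures of members of $\cP$. It does not contain the pasted law of Example \ref{eg:drift}, so (TC) fails.

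Now let $L,U$ be bounded and uniformly continuous. By Theorem \ref{thm:value}, the game over $\{\delta_\om\}$ has the value $\phi(\om):=\sup_s\inf_rR(s,r)(\om)$. This function is continuous, so $v:=\inf_\Omega\phi=\inf_S\phi\ge\oV$. Given $\e>0$, each path has a time $s$ with $L_s\ge v-\e$ and $U\ge v-\e$ on $[0,s)$. Hence $\tau:=\inf\{t:L_t\ge v-\e\}$ satisfies $R(\tau,\ga)\ge v-\e$ everywhere, for all $\ga$. Thus $\uV=\oV$.
\end{eg}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the results in Section \ref{sec:sub}}

In this subsection and in the proof of Theorem \ref{thm:value} we work with $\overline\bF$ and drop the bar. This is harmless by Section \ref{sec:prelim}, since conditional expectations do not change.

\pf{Proposition \ref{prop:one}}

\step{1} \emph{We first solve the problem on a grid.} Fix $m\in\mathbb N$ and set $N:=2^m$, $t_k:=kT/N$, $\cG_k:=\cF_{t_k}$ and $x_k:=X_{t_k}\vee(-m)$. Let $\cY$ be the set of sequences $y=(y_k)_{k=0}^N$ that are $\{\cG_k\}$-submartingales under every $P\in\cP$ and satisfy $-m\le y_k\le x_k$ and $y_N=x_N$. It contains $(-m,\dots,-m,x_N)$ and is closed under increasing limits. For $y\in\cY$ define
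\[
\kappa(y):=\min\{k:y_k>x_k-1/m\}\le N .
\]
We prove the following by downward induction on $k$:
\begin{equation}\label{eq:Hk}
\text{for each } y\in\cY \text{ there is } y'\in\cY \text{ with } y'\ge y \text{ and } \uE\big[y'_{\kappa(y')\wedge k}\big]\ge w-1/m .
\end{equation}
For $k=N$ take $y'=y$ and use the definition of $w$.

Suppose that \eqref{eq:Hk} holds for $k+1$, and let $y\in\cY$. We construct $y\le y^1\le y^2\le\cdots$ in $\cY$ such that, with $\kappa_j:=\kappa(y^j)$ and $\xi_j:=y^j_{\kappa_j\wedge(k+1)}$, we have $\uE[\xi_j]\ge w-1/m$. The induction hypothesis gives $y^1$. Given $y^j$, note that $-m\le\xi_j\le\Psi$. By (TC$_\Psi$) there is a $\cG_k$-measurable $\eta_j$ with $\uE[\eta_j]\ge w-1/m$ and
\begin{equation}\label{eq:etaj}
\eta_j\le\one_{\{\kappa_j\le k\}}\,y^j_{\kappa_j}+\one_{\{\kappa_j>k\}}\,\E_P[y^j_{k+1}|\cG_k]\quad P\text{-a.s.},\qquad P\in\cP .
\end{equation}
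On $\{\kappa_j>k\}$ replace $y^j_k$ by $y^j_k\vee(\eta_j\wedge x_k)$, and leave the other coordinates unchanged. By \eqref{eq:etaj}, the new sequence is still in $\cY$. Applying the induction hypothesis to it gives $y^{j+1}$.

Let $y':=\lim_jy^j\in\cY$ and $\kappa':=\kappa(y')$. We have $\kappa_j\ge\kappa'$. Because the inequality defining $\kappa$ is strict, at each $\om$ we have $\kappa_j=\kappa'$ for large $j$. On $\{\kappa'\le k\}$, \eqref{eq:etaj} therefore gives $\limsup_j\eta_j\le y'_{\kappa'}$ q.s. On $\{\kappa'>k\}$ we have $\eta_j\wedge x_k\le y'_k<x_k$, so $\eta_j\le y'_k$ for all $j$. Thus $\limsup_j\eta_j\le y'_{\kappa'\wedge k}$ q.s. Since $\eta_j\le\E_P[\Psi|\cG_k]$, Fatou's lemma under each $P$ proves \eqref{eq:Hk} for $k$.

The case $k=0$ gives a member of $\cY$, which we write as $(Z^m_{t_k})_{k}$, with $\uE[Z^m_0]\ge w-1/m$.

\step{2} \emph{We pass to continuous time.} For $q\in D$ let $Z_q:=\limsup_mZ^m_q\le X_q$. As $Z^m\le\Psi$, Fatou's lemma gives $\E_P[Z_q]\ge w$ and $Z_q\le\E_P[Z_r|\cF_q]$ for $q<r$ in $D$. So $Z$ is a submartingale on $D$ under every $P\in\cP$.

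Let $\mathcal N\in\cF$ be the set on which $Z$ is unbounded or crosses some rational interval infinitely often. It is polar by Doob's inequalities. Put $Y:=X$ on $\mathcal N$. Off $\mathcal N$, put $Y_T:=Z_T$ and $Y_t:=\lim_{q\downarrow t,\,q>t}Z_q$ for $t<T$. Then $Y$ is adapted and right-continuous, and $Y\le X$ by the right-continuity of $X$. Backward submartingales with bounded expectations are uniformly integrable \cite[Problem 1.3.11]{KS}, so these limits also hold in $L^1(P)$. Hence $Y$ is a $\cP$-submartingale with $\uE[Y_0]\ge w$. Optional sampling gives the reverse inequality. \qed

\pf{Proposition \ref{prop:iter}}
Call an adapted right-continuous process $X$ \emph{domineering} if $\hU\le X\le\Psi$ and
\begin{equation}\label{eq:domineering}
\E_P[X_\ga|\cF_\tau]\ge L_\tau\quad P\text{-a.s., for all }P\in\cP\text{ and all }\tau\le\ga\text{ in }\cT .
\end{equation}
Let $X$ be domineering and $\tau,\ga\in\cT$. Since $\{\tau\le\ga\}\in\cF_{\tau\wedge\ga}$, applying \eqref{eq:domineering} to $\tau\wedge\ga$ and $\ga$ gives $\E_P[R(\tau,\ga)]\le\E_P[X_\ga]$. Therefore $\inf_\ga\uE[X_\ga]\ge\oV$.

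The process $X^1_t:=\sup_{s\le t}\hU_s$ is domineering. Given a domineering $X^n$, Proposition \ref{prop:one} provides a $\cP$-submartingale $Y^n\le X^n$ with $\uE[Y^n_0]\ge\oV$. Set
\[
\Delta^n_t:=\inf_{s\le t}(Y^n_s-L_s)^+,\qquad X^{n+1}:=(X^n-\Delta^n)\vee\hU .
\]
These processes are adapted and right-continuous, and $\hU\le X^{n+1}\le X^n$. For $\tau\le\ga$, optional sampling and \eqref{eq:domineering} give $\E_P[X^n_\ga|\cF_\tau]\ge Y^n_\tau\vee L_\tau$. Also $\Delta^n_\ga\le(Y^n_\tau-L_\tau)^+$. Hence
\[
\E_P[X^{n+1}_\ga|\cF_\tau]\ge Y^n_\tau\vee L_\tau-(Y^n_\tau-L_\tau)^+=L_\tau ,
\]
and $X^{n+1}$ is domineering. This defines all $X^n$ and $Y^n$.

Fix $(t,\om)$. If $n$ lies in the set in \eqref{eq:finite}, then $X^n_t>\hU_t$ and $X^{n+1}_t\le(X^n_t-\e)\vee\hU_t$. The sequence $X^n_t$ is nonincreasing and $X^1_t-\hU_t\le2\Psi$. So there are at most $1+2\Psi(\om)/\e$ such $n$. \qed

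\pf{Proposition \ref{prop:switch}}
Fix $\e>0$, and let $\hR$ be the payoff $R$ with $\hU$ in place of $U$.

\step{1} \emph{We construct the stopping time.} By right-continuity,
\[
\tau_n=\tau^\e_n:=\inf\{t\in[0,T]:Y^n_t<L_t+\e\}\in[0,T]\cup\{\infty\}
\]
is a stopping time and
\begin{equation}\label{eq:touch}
Y^n_{\tau_n}\le L_{\tau_n}+\e\quad\text{on }\{\tau_n\le T\}.
\end{equation}
For $m\ge1$ define a progressively measurable random set $G_m$ and a time $\sigma_m=\sigma_m^\e$ by
\begin{gather*}
G_m:=\bigcup_{n\ge m}\big\{t\in[0,T]:t<\tau_n,\ Y^n_t>L_t+2\e\big\},\\
\sigma_m:=T\wedge\sup_{n\ge m}\tau_n\wedge\inf\{\tau_k:\ k\ge1,\ \tau_k\le T,\ \tau_k\notin G_m\}.
\end{gather*}
The event $\{\tau_k\le T,\ \tau_k\notin G_m\}$ lies in $\cF_{\tau_k}$ and the filtration is right-continuous, so $\sigma_m\in\cT$. The $\sigma_m$ decrease to some $\sigma=\sigma^\e\in\cT$. If $t\in G_m$ and $t<T$, then $G_m$ contains an interval $[t,t+h)$. It follows that
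\begin{equation}\label{eq:G}
\sigma_m<T\ \Longrightarrow\ \sigma_m\notin G_m,\qquad\qquad\tau_k<\sigma_m\ \Longrightarrow\ \tau_k\in G_m .
\end{equation}
For $n\ge m$, every $t\in[0,T]$ with $t<\tau^{3\e}_n$ lies in $G_m$. So \eqref{eq:G} gives $\sigma^\e_m\ge T\wedge\sup_{n\ge m}\tau^{3\e}_n\ge\sigma^{3\e}_m$, and therefore $\sigma^\e\ge\sigma^{3\e}$.

\step{2} \emph{We switch among the $Y^n$.} Fix $P\in\cP$, $\ga\in\cT$ and $m$, and put $\theta:=\sigma_m\wedge\ga$. Define $\nu_0:=m$ and, recursively, $\rho_j:=\tau_{\nu_j}\wedge\theta$ and $\nu_{j+1}$ as follows. On $\{\rho_j=\theta\}$ let $\nu_{j+1}:=\nu_j$. On $\{\rho_j<\theta\}$ we have $\rho_j\in G_m$ by \eqref{eq:G}. There we let $\nu_{j+1}$ be the least $n\ge m$ such that $\rho_j<\tau_n$ and $Y^n_{\rho_j}>L_{\rho_j}+2\e$. By induction, $\nu_{j+1}$ is $\cF_{\rho_j}$-measurable and $\rho_{j+1}\ge\rho_j$ is a stopping time.

Let $\Xi_j:=Y^{\nu_j}_{\rho_j}\le\Psi$. Then $\E_P[\Xi_0]\ge\E_P[Y^m_0]\ge v$. Apply optional sampling to $Y^n$ on $\{\nu_{j+1}=n\}$ and sum over $n$, which is allowed because $Y^n\le\Psi$. Together with \eqref{eq:touch}, this gives
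\[
\E_P[\Xi_{j+1}]\ge\E_P\big[Y^{\nu_{j+1}}_{\rho_j}\big]\ge\E_P[\Xi_j]+\e\,P(\rho_j<\theta).
\]
Hence $\sum_jP(\rho_j<\theta)<\infty$. So $P$-a.s., for large $j$ we have $\rho_j=\theta$ and $\nu_j=\nu$ for a random index $\nu\ge m$ with $\theta\le\tau_\nu$. By Fatou's lemma, $\E_P[Y^\nu_\theta]\ge v$.

Let $H_m:=\bigcup_{n\ge m}\{\ga<\tau_n,\ Y^n_\ga>\hU_\ga\}$. By \eqref{eq:finite}, $H_m\downarrow\emptyset$. We compare $Y^\nu_\theta$ with $\hR(\sigma_m,\ga)$, which is always at least $L_\theta$.
\begin{itemize}
\item If $\theta=\tau_\nu$, then $Y^\nu_\theta\le L_\theta+\e$ by \eqref{eq:touch}.
\item If $\theta<\tau_\nu$ and $\theta=\sigma_m<T$, then $Y^\nu_\theta\le L_\theta+2\e$ by \eqref{eq:G}.
\item Otherwise $\theta=\ga<\tau_\nu$, and either $\ga<\sigma_m$ or $\ga=\sigma_m=T$. In both cases $\hR(\sigma_m,\ga)=\hU_\ga$, and $Y^\nu_\theta\le\hU_\ga$ off $H_m$.
\end{itemize}
Since $Y^\nu_\theta\le\Psi$ and $|\hR|\le\Psi$, we obtain
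\begin{equation}\label{eq:sigmam}
\E_P[\hR(\sigma_m,\ga)]\ge v-2\e-2\E_P[\Psi\one_{H_m}].
\end{equation}

\step{3} \emph{We let $m\to\infty$.} Given $\ga\in\cT$, let $\ga'\in\cT$ equal $\ga$ on $\{\ga<\sigma\}$ and $T$ elsewhere. On $\{\ga<\sigma\}$ we have $\hR(\sigma_m,\ga')=\hU_\ga$. Elsewhere $\hR(\sigma_m,\ga')=L_{\sigma_m}\to L_\sigma$. Applying \eqref{eq:sigmam} to $\ga'$ and using dominated convergence, we get $\E_P[\hR(\sigma,\ga)]\ge v-2\e$.

On $\{\ga<\sigma\}$ we have $\ga<\sup_{n\ge m}\tau_n$ for all $m$, so $\ga<\tau_n$ for infinitely many $n$. By \eqref{eq:finite}, one of these $n$ satisfies $L_\ga+\e\le Y^n_\ga\le\hU_\ga$. This forces $\hU_\ga=U_\ga$. Hence $\hR(\sigma,\ga)=R(\sigma,\ga)$. \qed

\subsection{Proofs of the results in Section \ref{sec:main}}

\noindent{\bf Proof of Theorem \ref{thm:value}:}
We always have $\uV\le\oV<\infty$, so we may assume that $\oV$ is finite. Propositions \ref{prop:iter} and \ref{prop:switch} with $v=\oV$ give $\uV\ge\oV-2\e$ for all $\e>0$. This proves (1).

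For (2), put $\e_k:=3^{-k}$. The times $\sigma^{\e_k}$ increase to a stopping time $\tau_*$. For $\ga\in\cT$ we have
\[
R(\sigma^{\e_k},\ga)=L_{\sigma^{\e_k}\wedge\ga}+(U_\ga-L_\ga)\one_{\{\ga<\sigma^{\e_k}\}},
\]
and the indicators increase to $\one_{\{\ga<\tau_*\}}$. Therefore $\E_P[R(\tau_*,\ga)]\ge\limsup_k\E_P[R(\sigma^{\e_k},\ga)]\ge V$ for every $P\in\cP$, so $\tau_*$ is optimal. We may replace it by a q.s.\ equal stopping time of the original filtration. Proposition \ref{prop:one} applied to $X_t:=R(\tau_*,t)$ then yields $\Upsilon$. \qed

\medskip
For the converse we use a family of \emph{test games}. Let $0\le r<s<T$ and $K\ge1$. Let $\xi$ and $c$ be $[0,1]$-valued random variables, with $c$ being $\cF_r$-measurable. Set $\zeta:=c+K(\xi-c)\in[-K,K]$ and
\begin{equation}\label{eq:test}
L:=c\,\one_{[r,s)}-K\one_{[s,T)}+\zeta\one_{\{T\}},\qquad U:=\one_{[0,s)}+K\one_{[s,T]} .
\end{equation}
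These payoffs are of the kind in Theorem \ref{thm:main} (c). Write $W(r,s,c,\xi,K)$ for their randomized lower value $\rV$.

\begin{lemm}\label{lem:test}
Suppose that for all $r,s,c,\xi,K$ as above,
\begin{equation}\label{eq:W}
\sup_{u\in(r,s]}W(r,u,c,\xi,K)\ge\uE[\xi].
\end{equation}
Then \textnormal{(TC)} holds.
\end{lemm}

\noindent{\bf Proof:} By an affine change it suffices to treat $[0,1]$-valued $\xi$. Put $v:=\uE[\xi]$.

\step{1} \emph{We extract information from one game.} Let $r,s,c,K$ be as above and $\e\in(0,1]$. We claim that there are $u\in(r,s]$ and an $\cF_{u-}$-measurable $\alpha$ with values in $[0,1]$ such that, for all $P\in\cP$,
\begin{equation}\label{eq:alpha}
\E_P[c+\alpha(1-c)]\ge v-\e,\qquad\E_P\big[\alpha\,(c-\E_P[\xi|\cF_{u-}])^+\big]\le2/K .
\end{equation}
By \eqref{eq:W}, choose $u$ and a randomized stopping time $\tau$ that guarantees $v-\e$ in the test game with parameters $(r,u,c,\xi,K)$. Let $\alpha:=\int_0^1\one_{\{\tau(z)\ge u\}}dz$.

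Let $F\in\bigcup_{a<u}\cF_a$. For $a<u$ close to $u$, the time $\ga:=T\one_F+a\one_{F^c}$ belongs to $\cT$. On $F$ we have $R(\tau,\ga)\le c\one_{\{\tau<u\}}+\zeta\one_{\{\tau\ge u\}}$. On $F^c$ we have $R(\tau,\ga)\le c\one_{\{\tau\le a\}}+\one_{\{\tau>a\}}$. Letting $a\uparrow u$ gives
\[
v-\e\le\E_P\big[c+\alpha(1-c)\one_{F^c}+K\alpha(\xi-c)\one_F\big].
\]
By the monotone class theorem this holds for all $F\in\cF_{u-}$. The choice $F=\emptyset$ gives the first inequality in \eqref{eq:alpha}. The choice $F=\{\E_P[\xi|\cF_{u-}]<c\}$ gives the second, because $c+\alpha(1-c)\le1$ and $v-\e\ge-1$.

\step{2} \emph{We raise the threshold step by step.} Fix $t<T$ and an integer $k$ with $t+1/k<T$. Put $\e:=1/k$, $N:=k^2$ and $K:=2^{k+1}N$. Start from $r_0:=t+1/(k+1)$ and $\eta_0:=0$.

Suppose that $r_j<t+1/k$ and an $\cF_{r_j}$-measurable $\eta_j$ with values in $[0,1]$ are given. Apply Step 1 with $r=r_j$, any $s\in(r_j,t+1/k)$, and the threshold $c_j:=\eta_j+\e(1-\eta_j)$. Call the resulting time $r_{j+1}$ and the resulting variable $\alpha_j$, and set
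\[
\eta_{j+1}:=(1-\alpha_j)\eta_j+\alpha_jc_j=\eta_j+\e\alpha_j(1-\eta_j)\in[\eta_j,1].
\]
For $j<N$ we have $c_j+\alpha_j(1-c_j)\le\eta_N+\e+(\eta_{j+1}-\eta_j)/\e$. Averaging the first inequality in \eqref{eq:alpha} over $j<N$ gives $v-\e\le\E_P[\eta_N]+\e+1/(N\e)$. Thus $\eta^{(k)}:=\eta_N$ satisfies
\begin{equation}\label{eq:big}
\E_P[\eta^{(k)}]\ge v-3/k,\qquad P\in\cP .
\end{equation}
Next let $S^P_k:=\max_{1\le j\le N}\E_P[\xi|\cF_{r_j-}]$. By convexity,
\[
(\eta_{j+1}-S^P_k)^+\le(\eta_j-S^P_k)^++\alpha_j\big(c_j-\E_P[\xi|\cF_{r_{j+1}-}]\big)^+ .
\]
Summing over $j<N$ and using the second inequality in \eqref{eq:alpha}, we get
\begin{equation}\label{eq:small}
\E_P\big[(\eta^{(k)}-S^P_k)^+\big]\le2N/K=2^{-k},\qquad P\in\cP .
\end{equation}

\step{3} \emph{We let $k\to\infty$.} The variable $\eta:=\limsup_k\eta^{(k)}$ does not depend on $P$ and is measurable for $\cF_{t+}=\cF_t$. By \eqref{eq:big} and Fatou's lemma, $\uE[\eta]\ge v$. The times $r_1,\dots,r_N$ used for the various $k$ can be listed as one sequence decreasing to $t$. So backward martingale convergence gives $S^P_k\to\E_P[\xi|\cF_t]$ $P$-a.s. By \eqref{eq:small}, $(\eta^{(k)}-S^P_k)^+\to0$ $P$-a.s. Hence $\eta$ is a $t$-minorant of $\xi$. \qed

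\pf{Theorem \ref{thm:main}}
For bounded payoffs (TC) implies (TC$_\Psi$), so Theorem \ref{thm:value} gives (a)$\Rightarrow$(b). The inequalities $\uV\le\rV\le\oV$ give (b)$\Rightarrow$(c).

Assume (c) and consider the test game \eqref{eq:test}. For $\ga\in\cT$,
\[
R(T,\ga)\ge\one_{\{\ga<s\}}+\zeta\one_{\{\ga\ge s\}},\qquad\lim_{a\uparrow s}R(a,\ga)=\one_{\{\ga<s\}}+c\one_{\{\ga\ge s\}} .
\]
Average these with weights $1/K$ and $1-1/K$. Since $\zeta/K+(1-1/K)c=\xi$, we get
\[
\sup_{\tau\in\cT}\E_P[R(\tau,\ga)]\ge\E_P\big[\one_{\{\ga<s\}}+\xi\one_{\{\ga\ge s\}}\big]\ge\E_P[\xi].
\]
Therefore $W(r,s,c,\xi,K)=\oV\ge\uE[\xi]$, and Lemma \ref{lem:test} gives (a). \qed

\subsection{Proofs of the results in Section \ref{sec:eg}}

\noindent{\bf Proof of Proposition \ref{prop:dom}:}
Assume (TC). Let $\xi$ be bounded and let $\eta$ be as in (TC). By Remark \ref{rem:tc} (1), $\eta\le\E_Q[\xi|\cF_t]$ $Q$-a.s.\ for every $Q\in\overline\cP$. For $\widehat P$ as in \eqref{eq:paste} this gives $\E_{\widehat P}[\xi]\ge\E_P[\eta]\ge\uE[\eta]=\uE[\xi]$. Hence $\widehat P\in\overline\cP$.

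Conversely, let $\cP$ be dominated and $\overline\cP$ stable under pasting. By the Halmos--Savage theorem, some countable mixture $P_0$ of members of $\cP$ dominates $\overline\cP$. Let $\mathcal Q:=\{Q\in\overline\cP:Q\sim P_0\}$, and fix a bounded $\xi$ and $t<T$. The set $\mathcal Q$ is closed under \eqref{eq:paste}, so $\{\E_Q[\xi|\cF_t]:Q\in\mathcal Q\}$ is directed downward. Its $P_0$-essential infimum $\eta$ is thus the decreasing limit of $\E_{Q_n}[\xi|\cF_t]$ for some $Q_n\in\mathcal Q$.

Let $P\in\cP$. Pasting $Q_n$ onto $P$ with $A=\Omega$ shows that $\E_P[\eta]\ge\uE[\xi]$. For $A\in\cF_t$ and $\lambda\in(0,1)$, the expectation of $\one_A(\xi-\eta)$ under $(1-\lambda)P+\lambda P_0\in\mathcal Q$ is nonnegative. Letting $\lambda\to0$ shows that $\eta$ is a $t$-minorant. \qed

\pf{Proposition \ref{prop:analytic}}
It suffices to show that any $\xi\ge0$ that is integrable under each $P\in\cP$ is decomposable. Let $v:=\uE[\xi]$ and $t\in(0,T)$. As in \cite{NvH}, put
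\[
h(\om):=\inf_{Q\in\cP(t,\om)}\E_Q[\xi].
\]
By (N1) and \cite[Propositions 7.47 and 7.50]{BS}, the sets $\{h<a\}$ are analytic, and for $\e>0$ the infimum has a universally measurable $\e$-optimal selector on $\{h<\infty\}$. Let $P\in\cP$. By (N2), $h\le\E_P[\xi|\cF^0_t]$ $P$-a.s. Evaluate the selector at $\om(\cdot\wedge t)$ and change it on a $P$-null set to obtain an $\cF^0_t$-measurable kernel. Then (N3) gives $v\le\E_P[h]+\e$, so $\E_P[h]\ge v$.

Apply Lemma \ref{lem:borel} to $h$ and the analytic set of laws of $B_{\cdot\wedge t}$ under $P\in\cP$. Composing the resulting function with $\om\mapsto\om(\cdot\wedge t)$ gives an $\cF^0_t$-measurable $\eta_t$ with $0\le\eta_t\le h$ and $\uE[\eta_t]\ge v$.

Now let $t\in[0,T)$ and $t_n\downarrow t$ strictly. Let $\eta$ be $\limsup_n\eta_{t_n}$ where this is finite and $0$ elsewhere. Under each $P$, $\E_P[\xi|\cF^0_{t_n}]\to\E_P[\xi|\cF_t]$ a.s.\ and in $L^1$. Hence $\eta$ is a $t$-minorant. Fatou's lemma applied to $\E_P[\xi|\cF^0_{t_n}]-\eta_{t_n}\ge0$ gives $\E_P[\eta]\ge v$. \qed

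\pf{Example \ref{eg:BY}}
Write $\om\otimes_t\widetilde\om$ for the path that follows $\om$ until $t$ and then has the increments of $\widetilde\om$.

\step{1} Let $X^{t,\om,\mu}$ be the increment on $[t,T]$ of the solution with history $\om$ and control $\mu$. Let $\cP(t,\om)$ be the set of laws of $\om\otimes_tX^{t,\om,\mu}$. Modulo null sets, the controls on $[t,T]$ form a Borel subset $\mathscr U_t$ of a separable $L^2$ space. By separability they have progressively measurable representatives that are jointly measurable in $\mu$. The Picard iterates, and hence $X^{t,\om,\mu}$, then have versions that are jointly measurable in $(\om,\mu)$; see \cite{SY}. So the law is a Borel function of $(\om,\mu)$, also for $t=0$. This gives (N1).

By \cite[Proposition 5.1]{BY}, the set of $\om$ in (N2) has outer probability one. It is analytic, so (N2) holds.

For (N3), let $P$ be the law of the solution $X$ with control $\mu$. The Jankov--von Neumann theorem gives an $\cF^0_t$-measurable map $\om\mapsto\mu^\om\in\mathscr U_t$ that generates $Q_\om$ for $P$-a.e.\ $\om$. Use the control $\mu$ before $t$, and afterwards use $\mu^X$ evaluated on $B-B_t$. By pathwise uniqueness and the independence of Brownian increments, the solution has law $\int Q_\om\,P(d\om)$.

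\step{2} Let $\cP_t'$ be the weak closure of $\cP_t$, and let $\cP(t,\om)$ be its image under $\widetilde\om\mapsto\om\otimes_t\widetilde\om$. The graph in (N1) is a continuous image of $\Omega\times\cP_t'$, and $\cP$ is closed, so (N1) holds. Condition (N2) follows from (H3) as in part 1).

An $\cF^0_t$-measurable kernel with values in $\cP_t'$ is a pointwise weak limit of finitely valued $\cF^0_t$-measurable kernels with values in $\cP_t$. Paste the $n$-th of these onto $P$ on $\{\|\om(\cdot\wedge t)\|<n\}$. The resulting laws lie in $\cP$ by (H4), and they converge weakly to the law in (N3). This limit lies in $\cP$ by (H1). \qed

\subsection{Proof of Theorem \ref{thm:lip}}

We verify \eqref{eq:W}. Fix $r,s,c,\xi,K$, a number $\beta>0$ and times $r<r_1<r_2<s$. Write $\|P-Q\|:=\sup_{|f|\le1}|\E_P[f]-\E_Q[f]|$.

\step{1} \emph{We smooth in $\om$.} Take a fine finite net of $\cP$ and approximate in $L^1$ of the sum of its members. This gives $T'\in(s,T)$ and Lipschitz functions $c',\xi':\Omega\to[0,1]$, depending only on the path up to $r_1$ and $T'$ respectively, such that $\sup_P\E_P[|c-c'|+|\xi-\xi'|]\le\beta$. The payoff $L$ in \eqref{eq:test} decreases when $r$ increases. Hence
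\begin{equation}\label{eq:lip1}
W(r,u,c,\xi,K)\ge W(r_1,u,c',\xi',K)-K\beta,\qquad u\in(r_1,s].
\end{equation}

\step{2} \emph{We smooth in time.} Let $r_2<a<u<s$ and $\zeta':=c'+K(\xi'-c')$. Define $L'$ and $U'$ by linear interpolation in time between the following values:
\[
\begin{array}{c|cccccccc}
t&0&r_1&r_2&a&u&s&T'&T\\\hline
L'_t&0&0&c'&c'&-K&-K&-K&\zeta'\\
U'_t&1&1&1&1&1&K&K&K
\end{array}
\]
These processes are adapted, bounded and Lipschitz, and $L'\le U'$. Let $R'$ be their payoff and $\oV{}'$ their upper value. Let $L,U,R$ belong to the test game $(r_1,u,c',\xi',K)$. Then $U'\le U$ everywhere, $L'\le L$ on $[0,T']$, and $L'\le\zeta'\le K$ on $[T',T]$. So $R'(\tau,\ga)\le R(\widetilde\tau,\ga)$, where $\widetilde\tau$ equals $\tau$ if $\tau\le T'$ and $T$ otherwise. By the hypothesis of the theorem,
\begin{equation}\label{eq:lip2}
W(r_1,u,c',\xi',K)\ge\oV{}'.
\end{equation}

\step{3} \emph{We bound $\oV{}'$ from below.} Fix $P\in\cP$ and $\ga\in\cT$. Choose $[0,1]$-valued versions $M_a$ and $M_{s-}$ of $\E_P[\xi'|\cF_a]$ and $\E_P[\xi'|\cF_{s-}]$. Let $\tau:=a$ on $\{M_a\le c'\}$ and $\tau:=T$ elsewhere. On the first set, $R'(\tau,\ga)\ge c'\ge M_a$. On the second, $R'(\tau,\ga)\ge\one_{\{\ga<s\}}+\zeta'\one_{\{\ga\ge s\}}$ and
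\[
\E_P[\zeta'|\cF_{s-}]=c'+K(M_{s-}-c')\ge M_a-K|M_{s-}-M_a| .
\]
Since $\{\ga<s\}\in\cF_{s-}$, we obtain $\E_P[R'(\tau,\ga)]\ge\E_P[\xi']-K\varphi_a(P)$, where $\varphi_a(P):=\E_P|M_{s-}-M_a|$. Thus
\begin{equation}\label{eq:lip3}
\oV{}'\ge\uE[\xi]-\beta-K\sup_{P\in\cP}\varphi_a(P).
\end{equation}

By martingale convergence, $\varphi_a(P)\to0$ as $a\uparrow s$. To see that this is uniform, let $M^P,M^Q$ be $[0,1]$-valued conditional expectations of $\xi'$ under $P,Q$ given the same $\sigma$-field. Let $f:=\operatorname{sign}(M^P-M^Q)\,(\xi'-M^Q)$. Then $\E_Q[f]=0$, so
\[
\E_P|M^P-M^Q|=\E_P[f]\le\|P-Q\| .
\]
It follows that $|\varphi_a(P)-\varphi_a(Q)|\le3\|P-Q\|$. By relative compactness, $\sup_P\varphi_a(P)\to0$. Combining \eqref{eq:lip1}--\eqref{eq:lip3}, and letting $a\uparrow s$ and then $\beta\to0$, proves \eqref{eq:W}. Lemma \ref{lem:test} now gives (TC). \qed

\appendix
\section{Appendix}

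\subsection{A Technical Lemma}

We use two results of descriptive set theory, in which $E$ and $Z$ are Polish spaces.
\begin{itemize}
\item[(i)] If $C\subset Z\times E$ is analytic, then $\{(z,\mu):\mu(C_z)>a\}$ is analytic, where $\mu$ ranges over the probabilities on $E$ and $a\in\mathbb R$ is fixed \cite[Theorem 29.26]{Ke}.
\item[(ii)] Let $\Phi$ be a family of subsets of $E$ such that $\{z:C_z\in\Phi\}$ is coanalytic for every $Z$ and every coanalytic $C\subset Z\times E$. Then each coanalytic member of $\Phi$ contains a Borel member of $\Phi$. This is the first reflection theorem \cite[Theorem 35.10]{Ke}.
\end{itemize}

\begin{lemm}\label{lem:borel}
Let $\Omega$ be Polish, $\mathcal M$ an analytic set of probabilities on $\Omega$, and $v\in\mathbb R$. Let $h:\Omega\to[0,\infty]$ be such that all sets $\{h<a\}$ are analytic and $\E_P[h]\ge v$ for all $P\in\mathcal M$. Then there is a Borel function $\eta$ with $0\le\eta\le h$ and $\E_P[\eta]\ge v$ for all $P\in\mathcal M$.
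\end{lemm}

\noindent{\bf Proof:}
Let $E:=\Omega\times[0,\infty)$, let $\lambda$ be Lebesgue measure, and let $\lambda_n$ be the uniform law on $[0,n]$. Let $\Phi$ consist of the universally measurable $A\subset E$ with $(P\otimes\lambda)(A)\ge v$ for all $P\in\mathcal M$. For coanalytic $C\subset Z\times E$,
\[
\{(z,P):(P\otimes\lambda)(C_z)<v\}=\bigcup_k\bigcap_n\big\{(z,P):n\,(P\otimes\lambda_n)(C_z)<v-1/k\big\}.
\]
This set is analytic, by (i) applied to the complement of $C$. Intersecting it with $Z\times\mathcal M$ and projecting on $Z$ shows that $\{z:C_z\notin\Phi\}$ is analytic. So (ii) applies to $\Phi$.

The set $\{(\om,y)\in E:y\le h(\om)\}$ is coanalytic and belongs to $\Phi$. It therefore contains a Borel set $A\in\Phi$. By Fubini's theorem, $\eta(\om):=\lambda(A_\om)$ has the required properties. \qed

\end{document}
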